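# A short proof of the Kneip–Liebl reconstruction theorem, with a sharper rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneip and Liebl estimated the optimal linear reconstruction of a partially observed curve from noisy discrete data, using $K$ principal components. We give a short, self-contained proof of their main convergence theorem. It replaces the analysis of individual eigenfunctions and scores by one operator inequality, used twice, and one bound for random Riemann sums. It also improves the principal component estimation error by a factor $\sqrt K$.

## 1. Setting and result

We write $x\lesssim y$ for $x=O(y)$ as $n,m\to\infty$. References to [KL] follow the numbering of its arXiv version.

### The reconstruction

Let $X_1,\dots,X_n$ be identically distributed random curves on a compact interval $I$, with mean $\mu$ and covariance $\gamma$. We observe
$$Y_{ij}=X_i(U_{ij})+\varepsilon_{ij},\qquad j\le m_i,$$
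at points $U_{ij}$ of an interval $O_i\subseteq I$. The intervals are independent of the curves, and we condition on them throughout. Fix a *target* curve $X=X_{i_0}$ and an interval $O=[A,B]\subseteq O_{i_0}$. Put $X^c=X-\mu$.

Unmarked norms and inner products refer to $L^2(O)$. Let $\Gamma$ be the covariance operator on $L^2(O)$, with eigenpairs $(\lambda_k,\phi_k)$. For $u\in I$ put
$$\gamma_u=\gamma(u,\cdot)|_O,\qquad \tilde\phi_k(u)=\langle\phi_k,\gamma_u\rangle/\lambda_k,\qquad \xi_k=\langle X^c,\phi_k\rangle,$$
$$L_K(u)=\mu(u)+\sum_{k\le K}\xi_k\tilde\phi_k(u),\qquad L=L_\infty .$$

The optimality of $L$ [KL, Theorem 2.3] is the projection theorem. By the Karhunen–Loève expansion, the $\xi_k/\sqrt{\lambda_k}$ form an orthonormal basis of the closed span of $\{X^c(t):t\in O\}$, which is the class of competitors $\langle\alpha_u,X^c\rangle_H$ in [KL]. Since $\mathbb E X^c(u)\xi_k=\lambda_k\tilde\phi_k(u)$, the projection of $X^c(u)$ on this span is $L(u)-\mu(u)$.

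Hence $Z=X(u)-L(u)$ is uncorrelated with $X|_O$, vanishes a.s. for $u\in O$, and has the least possible mean square, $\gamma(u,u)-\sum_k\lambda_k\tilde\phi_k(u)^2$. For Gaussian $X$ it is independent of $X|_O$, so two copies drawn independently given a common observed part have mean squared difference $2\operatorname{Var}Z$ at $u$. The substantial problem is to estimate $L$.

### The estimators of [KL]

Let $\hat\mu$ be the local linear smoother of all $Y_{ij}$. Let $\hat\gamma$ be the product-kernel local linear smoother of all
$$\hat C_{ijl}=(Y_{ij}-\hat\mu(U_{ij}))(Y_{il}-\hat\mu(U_{il})),\qquad j\ne l.$$
It defines an operator $\hat\Gamma$ on $L^2(O)$ with leading eigenpairs $(\hat\lambda_k,\hat\phi_k)$. The eigen-equation defines $\hat\phi_k$ at every point of $O$.

Let $t_1<\dots<t_J$ be the target's design points in $O$, with responses $y_j$, and put $\Delta_j=t_j-t_{j-1}$. Then
$$\hat L_K(u)=\hat\mu(u)+\sum_{k\le K}\frac{\langle\hat\phi_k,\hat\gamma_u\rangle}{\hat\lambda_k}\sum_{j\ge2}\Delta_j\hat\phi_k(t_j)\big(y_j-\hat\mu(t_j)\big).$$
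For $u\notin O$, let $\vartheta$ be the nearest endpoint of $O$, and let $\hat X$ be the local linear smoother of the target's own data. The aligned versions are
$$L_K^*(u)=X(\vartheta)+L_K(u)-L_K(\vartheta),\qquad \hat L_K^*(u)=\hat X(\vartheta)+\hat L_K(u)-\hat L_K(\vartheta).$$

### Hypotheses

**(H1)** The paths, $\mu$ and $\gamma$ are $C^2$, and $\mathbb E\|X_i\|_\infty^4<\infty$. The covariances $\operatorname{Cov}(X_i(s),X_k(s'))$ and $\operatorname{Cov}(X_i(s)X_i(t),X_k(s')X_k(t'))$ are bounded in modulus by $c_{|i-k|}$, with $\sum_l c_l<\infty$.

**(H2)** The family $(X_i)$, the variables $U_{ij}$ and the variables $\varepsilon_{ij}$ are mutually independent. The errors are i.i.d. and centred, with finite variance. Moreover:

- $U_{ij}$ has a density $p_i$ that vanishes off $O_i$ and is at least $p_*>0$ on $O_i$;
- $p_{i_0}$ is $C^1$ on $O_{i_0}$, and $\sup_t n^{-1}\sum_i p_i(t)^4\lesssim1$;
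- the number of $i$ with $O_i=I$ is $\gtrsim n$;
- $m\le\min_i m_i$ and $\max_i m_i\lesssim\min_i m_i$.

**(H3)** The kernel $\kappa$ is a bounded symmetric density on $[-1,1]$, bounded away from zero on some interval. The bandwidths satisfy $h_\mu\asymp(nm)^{-1/5}$, $h_\gamma\asymp(nm^2)^{-1/6}$ and $h_X\asymp m^{-1/5}$.

**(H4)** For some $a>1$, $\lambda_k\asymp k^{-a}$ and $\lambda_k-\lambda_{k+1}\ge c\,k^{-a-1}$ for all $k$, with $c>0$.

Section 6 derives these from Assumptions A1–A6 of [KL] and the conventions used in their proof. Their remaining assumption is

**(A7)** $\sup_{k,u}|\tilde\phi_k(u)|<\infty$.

### The theorem

Put
$$r=n^{-1/2}+(nm^2)^{-1/3},\qquad W=\Gamma+\lambda_K\,\mathrm{Id},\qquad D=1+\|W^{-1}\gamma_u\|.$$

**Theorem.** *Assume (H1)–(H4). Let $u\in I$, and let $K=K_n\ge1$ satisfy $K^{a+3/2}r\lesssim1$. Then*
$$\hat L_K(u)-L_K(u)=O_p\Big(D\,\big(m^{-1/2}+K^{(a+3)/2}r\big)\Big).\tag{1}$$
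*Under (A7) we have $D\lesssim\sqrt K$ and, for $u\notin O$,*
$$\hat L^*_K(u)-L^*_K(u)=O_p\Big(m^{-2/5}+\sqrt K\,\big(m^{-1/2}+K^{(a+3)/2}r\big)\Big).\tag{2}$$
*Also under (A7), $L(u)-L_K(u)$ and $L(u)-L_K^*(u)$ have root mean square $\lesssim(\sum_{k>K}\lambda_k)^{1/2}\lesssim K^{-(a-1)/2}$.*

### Previous results and what is new

The main theorem of Kneip and Liebl [KL, Theorem 4.2] is this statement under (A7) and $m\asymp n^\theta$, for the same range of $K$, with the larger factor $K$ in place of $D$ and $\sqrt K$. I know of no other proof of it.

Related work concerns different estimators. Kraus [Kr] and Kraus and Stefanucci [KS] study ridge reconstruction. Ofner and Hörmann [OH] obtain the uniform rate $K\lambda_K^{-1}(1/m+\log m/n)^{1/2}$ in a rank-$K$ factor model on a common grid.

The proof in [KL] first derives uniform smoothing rates by Fourier inversion. It then bounds each extrapolated eigenfunction in supremum norm, repeats that analysis for leave-one-out eigenfunctions, and expands each score in a perturbation series.

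The proof below needs none of these steps and uses no result of [KL]. It treats the estimator as one Riemann sum and uses only the spectral gap at $K$. The resulting bound (1) is sharper and does not require (A7). All the smoothing bounds it needs are proved in Section 5.

The ingredients are classical. Lemma 1 combines Wedin's identity for pseudo-inverses [We] with the Davis–Kahan argument [DK]; both are reproved. Weighting by $\Gamma+\lambda\,\mathrm{Id}$ is standard in learning theory [CD]. Principal component regression is analysed through spectral projections in [Wa], and the Efron–Stein inequality is applied to spacings in [BT]. The idea of deleting the target curve is from [KL], but we apply it only to the smoothers.

## 2. One operator inequality

Write $\lambda=\lambda_K$, $g=\lambda_K-\lambda_{K+1}$, $E=\hat\Gamma-\Gamma$ and $\eta=\|E\|$ (operator norm). Define
$$R=\sum_{k\le K}\lambda_k^{-1}\phi_k\otimes\phi_k,\qquad \hat R=\sum_{k\le K}\hat\lambda_k^{-1}\hat\phi_k\otimes\hat\phi_k.$$

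**Lemma 1.** *If $\eta<g/2$, then for all $x,\hat x\in L^2(O)$,*
$$\|W(\hat R\hat x-Rx)\|\le4\|\hat x-x\|+32\,\frac{\lambda\eta}{g}\,\|W^{-1}x\|.$$

*Proof.* Let $P$ and $\hat P$ project on the first $K$ eigenvectors of $\Gamma$ and $\hat\Gamma$. Weyl's inequality gives $|\hat\lambda_k-\lambda_k|\le\eta$, and $\hat\Gamma\succeq-\eta\,\mathrm{Id}$. Thus $\hat\lambda_K\ge\lambda-\eta$ and $\|\hat\Gamma\hat P^\perp\|\le\lambda_{K+1}+\eta$. Since $W=\hat\Gamma-E+\lambda\,\mathrm{Id}$, we get
$$\|RW\|\le2,\qquad \|W\hat R\|\le1+\frac{\lambda+\eta}{\lambda-\eta}\le4,\qquad \|P^\perp W\|,\ \|W\hat P^\perp\|\le2\lambda .$$
Next,
$$\hat\Gamma(\hat PP^\perp)=\hat PEP^\perp+(\hat PP^\perp)\Gamma P^\perp,\qquad \Gamma(P\hat P^\perp)=-PE\hat P^\perp+(P\hat P^\perp)\hat\Gamma\hat P^\perp .$$
The left sides have norms at least $(\lambda-\eta)\|\hat PP^\perp\|$ and $\lambda\|P\hat P^\perp\|$. So both $\|\hat PP^\perp\|$ and $\|P\hat P^\perp\|$ are at most $\eta/(g-\eta)\le2\eta/g$.

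Finally, $\hat RER=\hat PR-\hat RP$, whence
$$\hat R-R=-\hat RER+\hat R(\hat PP^\perp)P^\perp-\hat P^\perp(\hat P^\perp P)R.$$
Therefore $\|W(\hat R-R)W\|\le8\eta+16\lambda\eta/g+8\lambda\eta/g\le32\lambda\eta/g$. Now write $\hat R\hat x-Rx=\hat R(\hat x-x)+(\hat R-R)x$. ∎

## 3. Random Riemann sums

Set $t_0=t_{-1}=A$. The next lemma requires no smoothness of the integrand.

**Lemma 2.** *Uniformly over square-integrable Borel functions $f$ on $O$,*
$$\mathbb E\sum_j(t_j-t_{j-2})^kf(t_j)^2\lesssim m^{1-k}\|f\|^2\qquad(k=1,2),\tag{3}$$
$$\mathbb E\Big(\sum_{j\ge2}\Delta_jf(t_j)-\int_Of\Big)^2\lesssim\frac{\|f\|^2}{m}.\tag{4}$$

*Proof.* Let $p=p_{i_0}$ and $m'=m_{i_0}\ge m$. Condition on one of the $m'$ points being at $t\in O$, and call its rank $j$. If $t_j-t_{j-2}>2x$, then $[t-2x,t]\subseteq O$ and one of its halves contains no other point. This has probability at most $2e^{-p_*(m'-1)x}$, so the conditional $k$th moment is $O(m'^{-k})$. Integrating against $m'p(t)f(t)^2\,dt$ proves (3).

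By (3), we may add the term $j=1$ in (4). Let $F=\sum_{j\ge1}\Delta_jf(t_j)$. The Efron–Stein inequality [BLM, Theorem 3.1] states that a square-integrable function of independent variables satisfies $\operatorname{Var}F\le\sum_l\mathbb E(F-F_l)^2$ whenever $F_l$ does not depend on the $l$th variable. Deleting $t_j$ changes $F$ by $\Delta_j(f(t_j)-f(t_{j+1}))$, where $f(t_{J+1}):=0$. So (3) gives $\operatorname{Var}F\lesssim\|f\|^2/m$.

The same conditioning gives $\mathbb EF=\int_O f\omega$, with
$$\omega(t)=m'p(t)\int_A^t\Big(1-\int_s^tp\Big)^{m'-1}ds.$$
Replacing $p(t)$ by $p(s)$ costs $\lesssim m'\int_0^\infty xe^{-p_*(m'-1)x}dx\lesssim1/m$. The resulting expression equals $1-(1-\int_A^tp)^{m'}$. Hence $|\omega(t)-1|\lesssim m^{-1}+e^{-p_*m(t-A)}$, so $\|\omega-1\|\lesssim m^{-1/2}$. Cauchy–Schwarz bounds the bias. ∎

Summing over coordinates extends the lemma to functions with values in a separable Hilbert space.

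## 4. Proof of the theorem

Put $q=m^{-1/2}+r$. Let $\hat\mu^-$ and $\hat\gamma^-$ be the smoothers computed without the target curve. The following lemma is proved in Section 5.

**Lemma 3.**

(a) *For fixed finite measures $\pi_1$ on $I$ and $\pi_2$ on $I^2$, $\ \|\hat\mu-\mu\|_{L^2(\pi_1)}+\|\hat\gamma-\gamma\|_{L^2(\pi_2)}=O_p(r)$.*

(b) $\|\hat\mu-\hat\mu^-\|_\infty+\|\hat\gamma-\hat\gamma^-\|_\infty=O_p(qr)$.

(c) $\hat X(\vartheta)-X(\vartheta)=O_p(m^{-2/5})$.

We repeatedly use Markov's inequality in this form: a nonnegative variable whose conditional expectation is $O_p(b)$ is itself $O_p(b)$.

**The quadrature error.** For scalar or $L^2(O)$-valued functions $f$ on $O$, define
$$Qf=\sum_{j\ge2}\Delta_jf(t_j)\big(y_j-\hat\mu(t_j)\big)-\int_OfX^c .$$
Let $\mathcal F$ be generated by all the curves and by the observations of the non-target curves. We claim:
$$\text{if $f$ is $\mathcal F$-measurable with $L^2$ norm $O_p(b)$, then }\|Qf\|=O_p(qb).\tag{5}$$
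Indeed, $y_j-\hat\mu(t_j)$ is the sum of $X^c(t_j)$, a measurement error, and $(\mu-\hat\mu)(t_j)$. Condition on $\mathcal F$. The first part, together with the integral, contributes $O_p(b/\sqrt m)$ by (4). So does the second, by (3) with $k=2$. The third contributes at most
$$\Big(\sum_j\Delta_j\|f(t_j)\|^2\Big)^{1/2}\Big(\sum_j\Delta_j(\hat\mu-\mu)(t_j)^2\Big)^{1/2}=O_p(br).$$
Here we replaced $\hat\mu$ by $\hat\mu^-$ using Lemma 3(b), and then used (3) with $k=1$ and Lemma 3(a). This proves (5).

We also have the trivial bound $\|Qf\|\le O_p(1)\sup_t\|f(t)\|$, simultaneously for all $f$. Split the function $e:t\mapsto\hat\gamma_t-\gamma_t$ as $(\hat\gamma^-_t-\gamma_t)+(\hat\gamma_t-\hat\gamma^-_t)$. Apply (5) to the first part and the trivial bound to the second. Lemma 3 gives
$$\|Qe\|=O_p(qr).\tag{6}$$

**One eigenvalue sum.** By (H4),
$$\sum_k\frac{\lambda_k}{\lambda_k+\lambda}\le K+\lambda^{-1}\sum_{k>K}\lambda_k\lesssim K.\tag{7}$$
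Consequently
$$\mathbb E\|W^{-1}X^c\|^2=\sum_k\frac{\lambda_k}{(\lambda_k+\lambda)^2}\lesssim K^{a+1},\qquad \int_O\|W^{-1}\gamma_t\|^2dt=\sum_k\frac{\lambda_k^2}{(\lambda_k+\lambda)^2}\lesssim K.\tag{8}$$

**Lemma 1, twice.** Put
$$\beta=R\gamma_u,\qquad\hat\beta=\hat R\hat\gamma_u,\qquad\psi=R\beta,\qquad\hat\psi=\hat R\hat\beta.$$
Then $\|\beta\|\le2D$ and $\|\psi\|\le2D/\lambda$. Lemma 3(a), with Lebesgue measure on $O^2$ and on $\{u\}\times O$, gives $\eta+\|\hat\gamma_u-\gamma_u\|=O_p(r)$.

We have $\lambda/g\lesssim K$ and $r/g\lesssim K^{a+1}r\lesssim r^{1/(2a+3)}\to0$. So Lemma 1 applies with probability tending to one. Used first with $(\gamma_u,\hat\gamma_u)$ and then with $(\beta,\hat\beta)$, and combined with $\|W^{-1}\|\le1/\lambda$, it gives
$$\|W(\hat\beta-\beta)\|=O_p(DKr),\qquad \|W(\hat\psi-\psi)\|=O_p(DK^{a+1}r)=O_p(D/\sqrt K).\tag{9}$$
In particular $\|\hat\psi\|=O_p(DK^a)$.

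**Conclusion.** By definition,
$$L_K(u)=\mu(u)+\langle\beta,X^c\rangle,\qquad \hat L_K(u)=\hat\mu(u)+\langle\hat\beta,X^c\rangle+Q\hat\beta.$$
The eigen-equations give, at every $t\in O$,
$$\hat\beta(t)=\langle\hat\gamma_t,\hat\psi\rangle=\beta(t)+\langle\gamma_t,\hat\psi-\psi\rangle+\langle e(t),\hat\psi\rangle .$$
Thus $\hat L_K(u)-L_K(u)$ is exactly the sum of five terms:

| Term | Order in probability | By |
|---|---|---|
| $\hat\mu(u)-\mu(u)$ | $r$ | Lemma 3(a) |
| $\langle W(\hat\beta-\beta),W^{-1}X^c\rangle$ | $DKr\cdot K^{(a+1)/2}$ | (8), (9) |
| $Q\beta$ | $qD$ | (5) |
| $\langle Q(W^{-1}\gamma_\cdot),W(\hat\psi-\psi)\rangle$ | $q\sqrt K\cdot D/\sqrt K$ | (5), (8), (9) |
| $\langle Qe,\hat\psi\rangle$ | $qr\cdot DK^a\lesssim qD$ | (6) |

Adding them proves (1).

Now assume (A7). If $\Gamma f=0$, then $\langle f,X^c\rangle=0$ a.s., so $\langle f,\gamma_u\rangle=0$. Hence $\gamma_u=\sum_k\lambda_k\tilde\phi_k(u)\phi_k$, and (7) gives $D\lesssim\sqrt K$. Applying (1) at $u$ and at $\vartheta$, together with Lemma 3(c), proves (2).

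Finally,
$$\mathbb E(L(u)-L_K(u))^2=\sum_{k>K}\lambda_k\tilde\phi_k(u)^2\lesssim\sum_{k>K}\lambda_k\lesssim K^{1-a},$$
and $L(u)-L_K^*(u)=(L-L_K)(u)-(L-L_K)(\vartheta)$ a.s. ∎

**Remark.** Under (A7), take $K\asymp\min\{m^{1/a},r^{-2/(2a+3)}\}$. The theorem gives
$$\hat L_K(u)-L(u)=O_p\big(m^{-(a-1)/(2a)}+r^{(a-1)/(2a+3)}\big).$$
For $m\lesssim\sqrt n$ this is $O_p(m^{-(a-1)/(2a+3)})$, compared with $O_p(m^{-(a-1)/(2a+4)})$ in [KL, Corollary 4.1].

## 5. The smoothers: proof of Lemma 3

We treat the mean and the covariance together.

- For the mean, $d=1$, $h=h_\mu$, and $\alpha$ ranges over the pairs $(i,j)$.
- For the covariance, $d=2$, $h=h_\gamma$, and $\alpha$ ranges over the triples $(i,j,l)$ with $j\neq l$.

In both cases $h^2\lesssim r$, because $(nm)^{-2/5}=(n^{-1/2})^{2/5}\big((nm^2)^{-1/3}\big)^{3/5}$.

Let $U_\alpha\in I^d$ be the design point of $\alpha$. Put $N=\min_i m_i$ and $\mathbb AF=(nN^d)^{-1}\sum_\alpha F_\alpha$. For $z\in I^d$, let $\kappa_\alpha$ be the product of $\kappa_h=h^{-1}\kappa(\cdot/h)$ over the coordinates of $U_\alpha-z$, and let $w_\alpha=(1,(U_\alpha-z)/h)$. The smoother of responses $V_\alpha$ at $z$ is the first coordinate of
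$$\theta_V(z)=S(z)^{-1}\mathbb A(\kappa wV),\qquad S(z)=\mathbb A(\kappa ww^\top).$$

Let $M_i=1+\|X_i\|_\infty$ and $\rho_{ij}=M_i+|\varepsilon_{ij}|$. Let $\rho_\alpha$ be $\rho_{ij}$ for $d=1$ and $\rho_{ij}\rho_{il}$ for $d=2$. Then $\mathbb E\rho_\alpha^2\lesssim1$, and $\rho_\alpha$ is independent of the design. Write $\mathbb E_X$ for expectation given all the curves. By Hölder's inequality, uniformly in the arguments,
$$\frac1n\sum_ip_i(s_1)\cdots p_i(s_c)\lesssim1\quad(c\le4),\qquad \frac1n\sum_iM_i^d\,p_i(s_1)\cdots p_i(s_d)\lesssim\Lambda,\tag{10}$$
where $\Lambda=(n^{-1}\sum_iM_i^4)^{1/2}=O_p(1)$.

**Step 1: one variance bound.** Let $F_\alpha$ depend only on $X_i$ and the observations in $\alpha$. Suppose $|F_\alpha|\lesssim h^{-d}\rho_\alpha$, and $F_\alpha=0$ unless $U_\alpha$ lies in a given cube of side $O(h)$. Let $\tau_i$ be the $p_i$-mass of the union of the cube's coordinate projections.

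Given the curves, $F_\alpha$ and $F_{\alpha'}$ are independent unless they share $c\in\{1,\dots,d\}$ observations. Each curve has $O(N^{2d-c})$ such pairs. Each pair has expected absolute conditional covariance $\lesssim h^{-2d}\tau_i^{2d-c}$, whose average over $i$ is $O(h^{-c})$ by (10). Hence
$$\mathbb E|\mathbb AF-\mathbb E_X\mathbb AF|^2\lesssim\frac1n\sum_{c=1}^d(mh)^{-c}.\tag{11}$$
The right side is of order $h^4$ for $d=1$ and $n^{-1/2}h^2+h^4$ for $d=2$. In both cases it is $O(h^2r)$, and so $O(r^2)$.

**Step 2: stability.** Partition $I^d$ into $O(h^{-d})$ equal cubic cells whose side is of order $h$, with a sufficiently small constant. For each cell $\mathcal C$ consider
$$h^{-d}\mathbb A(1_{U\in\mathcal C})\qquad\text{and}\qquad h^{-d}\mathbb A(\rho1_{U\in\mathcal C}).$$
Summing (11) over the cells gives $O(r)$. So these quantities are within $o_p(1)$ of their conditional means, uniformly in $\mathcal C$. The first mean is $\gtrsim1$, thanks to the complete curves. The second is $\lesssim\Lambda$ by (10).

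By symmetry of the kernel, every $z$, including boundary points, has a block of $3^d$ cells on which the kernel weight is $\gtrsim h^{-d}$. For a unit vector $v$, the affine function $x\mapsto v^\top(1,(x-z)/h)$ has modulus $\gtrsim1$ at some point of the central cell. Its modulus is at least as large throughout one corner cell: move in each coordinate in the direction in which the modulus increases. Thus $v^\top S(z)v\gtrsim1$ for all $z$ and $v$, with probability tending to one. On that event, for all responses $V$,
$$|\theta_V(z)|\lesssim|\mathbb A(\kappa wV)|,\qquad\text{and moreover}\qquad\sup_z\mathbb A(\kappa\rho)=O_p(1).\tag{12}$$
In particular $\sup_z|\theta_V|=O_p(1)$, first for $V=Y$ and then for $V=\hat C$. The same holds without the target curve.

**Step 3: known mean.** For $d=1$ take $V=Y$ and $G=\mu$. For $d=2$ take $G=\gamma$ and $V=C$, defined like $\hat C$ but with the true mean. Let $G_z$ be the affine Taylor approximation of $G$ at $z$. The smoother reproduces affine functions, so by (12) its error is $\lesssim|T_d(z)|$, where
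$$T_d(z)=\mathbb A\big(\kappa w\,(V-G_z(U))\big).$$
Step 1 gives $\mathbb E|T_d-\mathbb E_XT_d|^2\lesssim r^2$. Moreover
$$\mathbb E_XT_d=\frac1n\sum_i\int(\zeta_i-G_z)\,d\nu_i,$$
with $\zeta_i=X_i$ for $d=1$ and $\zeta_i=(X_i-\mu)\otimes(X_i-\mu)$ for $d=2$. The $\nu_i$ are deterministic vector measures supported within $O(h)$ of $z$. Their total variations satisfy $|\nu_i|\lesssim(\tau_i/h)^d$, so $n^{-1}\sum_i|\nu_i|^2\lesssim1$.

Since $\mathbb E\zeta_i=G$, the mean of this expression is $O(h^2)$. Its variance is $\lesssim n^{-2}\sum_{i,k}c_{|i-k|}|\nu_i||\nu_k|\lesssim1/n$. (For $d=2$, expand $\zeta_i$ and apply this bound to each of its three random terms.) Thus
$$\sup_z\mathbb E|T_d(z)|^2\lesssim r^2.\tag{13}$$
Integrating in $z$ proves (a) for $\hat\mu$ and for the smoother of $C$.

**Step 4: estimated mean.** We have $|\hat C_\alpha-C_\alpha|\le O_p(1)\rho_\alpha(|T_1(U_{ij})|+|T_1(U_{il})|)$, uniformly in $\alpha=(i,j,l)$. By (12), Cauchy–Schwarz and symmetry, it suffices to show that, for every fixed $\pi_2$,
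$$\int\mathbb A\big(\kappa_\alpha\rho_\alpha|T_1(U_{ij})|^2\big)\,d\pi_2(z)=O_p(r^2).\tag{14}$$
Let $T^\alpha(s)$ be $T_1(s)$ with the two observations in $\alpha$ integrated out. Only two summands change, and $\max\rho_{ij}\le(\sum\rho_{ij}^2)^{1/2}=O_p(\sqrt{nN})$. So, uniformly in $\alpha$ and $s$,
$$|T_1(s)-T^\alpha(s)|^2\lesssim\frac{(\rho_{ij}+\rho_{il})^2}{(nNh_\mu)^2}\le\rho_\alpha\,O_p\big((nm)^{-11/10}\big)=\rho_\alpha\,O_p(r^2).$$
Since $\mathbb E\,\mathbb A(\kappa\rho^2)\lesssim1$, we may replace $T_1$ by $T^\alpha$ in (14).

Given the curves, $T^\alpha$ is independent of the observations in $\alpha$. Jensen's inequality gives $\mathbb E_X|T^\alpha(s)|^2\le\mathbb E_X|T_1(s)|^2$. By (10), the conditional expectation of the modified integral is therefore
$$\lesssim\Lambda\iint\kappa_h(s-z_1)\,\mathbb E_X|T_1(s)|^2\,ds\,d\pi_2(z),$$
which is $O_p(r^2)$ by (13). This proves (a).

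**Step 5: the target curve.** Split $\mathbb A=\mathbb A^0+\mathbb A^-$ into target and non-target terms. Take $V=Y$ or $V=\hat C$, and let $V^-$ and $\theta^-$ be the responses and coefficients computed without the target. The normal equations give
$$S(\theta_V-\theta^-)=\mathbb A^0\big(\kappa w(V-w^\top\theta^-)\big)+\mathbb A^-\big(\kappa w(V-V^-)\big).$$
By Step 2, the first term is uniformly $O_p(b_h^d/n)$, where
$$b_h=\sup_s\frac1N\sum_j\kappa_h(U_{i_0j}-s)\rho_{i_0j}=O_p\big(1+(mh^2)^{-1/2}\big).$$
The last bound is (11) for a single curve ($n=d=1$), summed over cells. Thus $b_h^d/n$ is $O_p(n^{-1}+n^{-4/5}m^{-3/10})$ for $d=1$, and $O_p(n^{-1}+n^{-2/3}m^{-1/3})$ for $d=2$. Both rates are $\lesssim n^{-1/2}\min(n,m)^{-1/2}\le rq$.

The second term vanishes for $d=1$. For $d=2$ it is at most $O_p(1)\|\hat\mu-\hat\mu^-\|_\infty$ by (12). This proves (b).

Finally, Step 2 applies to the target alone on its own interval, because the sum of (11) over cells is then $O(1/(mh_X^2))\to0$. Taylor expansion of the path bounds $|\hat X(\vartheta)-X(\vartheta)|$ by $O_p(h_X^2\|X''\|_\infty)$ plus a multiple of $|\mathbb A(\kappa w\varepsilon)|$. The latter is $O_p((mh_X)^{-1/2})$ by (11). This proves (c). ∎

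## 6. The assumptions of [KL] are covered

Our hypotheses make explicit three conventions that the proof in [KL] also uses.

- Design points of different curves are independent given the intervals. This is used before their Lemma A.4.
- The $m_i$ are comparable. Their proof takes $m_i=m$. Without some such restriction, one curve could carry almost all the weight in $\hat\mu$.
- The kernel is bounded, and bounded away from zero on an interval. Their Lemma A.1 uses an integrable Fourier transform, which makes $\kappa$ continuous.

Apart from two fourth-moment bounds, the rest of (H1)–(H4) is contained in their model and in A1–A6. Those two bounds follow from A1 and A3.

**The curves.** By A3, the process $X_i^2$ has $C^1$ paths and $C^2$ mean and covariance functions. Hence $\mathbb E(X_i(t)^2-X_i(s)^2)^2\lesssim(t-s)^2$. Fatou's lemma bounds $\mathbb E[(X_i^2)'(t)^2]$ uniformly in $t$. Integrating the derivative gives $\mathbb E\|X_i\|_\infty^4<\infty$.

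**The densities.** A3 requires the joint density $f_{UU}(s,t)=\mathbb E\,p_i(s)p_i(t)$ to be $C^2$ on $I^2$, the expectation now being over $O_i$. Split $I$ into $\ell$ equal intervals, and let $\bar p_k$ be the average of $p_i$ on the $k$th one. Then $\mathbb E(\bar p_{k+1}-\bar p_k)^2$ is an averaged mixed second difference of $f_{UU}$, so it is $O(\ell^{-2})$. Hence
$$\mathbb E\sum_k(\bar p_{k+1}-\bar p_k)^2\to0\qquad(\ell\to\infty).$$
If $O_i\ne I$, then $p_i$ jumps from $0$ to at least $p_*$ by A1, and the sum is at least $p_*^2/2$ for all large $\ell$. By Fatou's lemma, $O_i=I$ a.s. Then $p_i$ is the marginal density $f_U$, which is bounded by A3.

So the theorem contains Theorem 4.2 of [KL]. The last argument also shows that their smoothness condition on $f_{UU}$, read literally, excludes incomplete sample curves, although it still allows reconstruction from a subinterval $O\subsetneq I$. Our hypotheses have no such restriction. If $(O_i)$ is stationary and ergodic, with $\mathbb P(O_i=I)>0$ and $\mathbb E\|p_i\|_\infty^4<\infty$, the ergodic theorem gives the two averaged conditions in (H2) for almost every realisation of the intervals.
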